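\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}{Definition}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Constructing Simple Schedules in Polynomial Time for Half-Duplex Multi-Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cardone, Tuninetti and Knopp proved that a Gaussian network with $N$ half-duplex relays can be operated within a constant gap of its capacity by a \emph{simple} schedule, one that uses at most $N+1$ of the $2^N$ listen-transmit states. Efficient methods to find these states have been established only for special topologies or for links that do not interfere.
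This paper constructs simple schedules in polynomial time with no restriction on the topology.
First, for every rational channel matrix we compute the exact degrees of freedom, and a simple schedule whose gap to capacity is independent of the signal-to-noise ratio. For scalar linear networks over a finite field, the same algorithm gives the exact fixed-schedule capacity. The key step is to recognize the choice of a best state as a weighted linear matroid parity problem.
Second, for path-loss channels with random phases we identify the states explicitly. The relays take turns along an order read off a minimum spanning tree, and the gap is uniform over all node placements and power levels.
Finally, uniformly over all channel gains, half of the approximate capacity is attainable in polynomial time, whereas a fraction arbitrarily close to one is not, unless P${}={}$NP.
\end{abstract}

\section{Introduction}

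A Half-Duplex (HD) relay cannot listen while it transmits. A network of $N$ such relays therefore has $2^N$ states, and it needs a \emph{schedule} that gives each state a fraction of the time.

For Gaussian networks, the schedule is all that has to be optimized if a constant gap is tolerated: with the best fixed schedule, Noisy Network Coding (NNC)~\cite{nnc} is within $1.96(N+2)$ bits of capacity~\cite{gap}. That schedule solves a Linear Program (LP) with $2^N$ variables and $2^N$ constraints. This paper studies how to find it efficiently.

In~\cite{brahma}, Brahma, \"{O}zg\"{u}r and Fragouli conjectured that $N+1$ active states suffice in diamond networks. In~\cite{ctk,ctkj}, Cardone, Tuninetti and Knopp proved this for every topology. They also proposed to find the states by alternating between a submodular minimization and an LP, and described this method as polynomial. However, that LP still has one variable per state. Applying the ellipsoid method to its dual requires an efficient search over all the states, which was not provided.

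Polynomial-time algorithms have been obtained in special cases: networks that admit a decomposition into small groups of nodes~\cite{etkin}, line networks~\cite{line}, and diamond networks under conditions on the gains~\cite{jain}. Arbitrary topologies have been handled when each node uses one link at a time and links do not interfere, as in the model of Hajek and Sasaki~\cite{hajek} and in 1-2-1 networks~\cite{121}. There the states are the matchings of a graph. Finding the best single HD route is NP-hard~\cite{routing}. \emph{Our algorithms allow broadcast, interference and an arbitrary topology at the same time.}

Two other lines of work are related to our methods. The capacity of Full-Duplex (FD) linear deterministic networks~\cite{adt} can be computed by matroid techniques~\cite{amaudruz,giz}, where a flow is described by nonsingular submatrices of the channel. We use the same description. Hierarchies of clusters were used in~\cite{ngs} to obtain scaling laws for randomly placed nodes.

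The main results of this paper are two constructions. The first applies to any topology and attains the exact Degrees of Freedom (DoF). We show that the HD constraint groups the columns of the matrix $[\bH\ \bI]$, where $\bH$ is the channel matrix, into pairs. The search over states can then be carried out by the weighted linear matroid parity algorithm of Iwata and Kobayashi~\cite{ik}. The second applies when the gains decay as a power of the distance. We show that only the fraction of time for which each node transmits matters. Given these fractions, McNaughton's wrap-around rule~\cite{mcn}, applied in a suitable order, is approximately optimal for all the cuts at once. A third result shows what can be guaranteed uniformly over all channel gains, and that the restrictions in the first two cannot simply be dropped.

Section~\ref{sec:model} introduces the model. Section~\ref{sec:main} states and proves the results and gives examples. Section~\ref{sec:concl} concludes.

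\section{System Model}
\label{sec:model}

The network has a source (node $0$), relays $1,\dots,N$ and a destination (node $N+1$). Let $\cM$ be the set of all antennas and $M:=|\cM|$. The model of~\cite{gap} is the single-antenna case $M=N+2$. As in~\cite{ctkj}, we also allow nodes with several antennas, which switch independently unless stated otherwise.

A \emph{state} is the set $S\subseteq\cM$ of transmitting antennas. In state $S$ the other antennas receive
\begin{align*}
\mathbf{Y}_{S^c}=\sqrt{P}\,\bH[S^c,S]\,\mathbf{X}_S+\mathbf{Z}_{S^c}.
\end{align*}
Here $\bH\in\mathbb{C}^{M\times M}$ is fixed and known to all nodes, and $\bH[R,T]$ is its submatrix with rows $R$ and columns $T$. The noises are independent $\mathcal{CN}(0,1)$, and each antenna has average power at most one. The capacity is denoted by $\sC$, and logarithms are in base $2$.

For disjoint $T,R\subseteq\cM$ and arbitrary $S,\Omega\subseteq\cM$, let
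\begin{align}
\psi(T,R)&:=\log\det\big(\bI+P\,\bH[R,T]\bH[R,T]^\dagger\big),\nonumber\\
f_S(\Omega)&:=\psi(S\cap\Omega,\,S^c\cap\Omega^c),\label{eq:f}\\
r_S(\Omega)&:=\operatorname{rank}\bH[S^c\cap\Omega^c,\,S\cap\Omega].\nonumber
\end{align}
A \emph{cut} is the set $A\subseteq[1:N]$ of relays on the source side. We identify it with the set $\Omega$ of antennas of the nodes $\{0\}\cup A$. A \emph{schedule} $\lambda$ is a probability mass function on the states. It is \emph{simple} if it has at most $N+1$ non-zero entries. Define
\begin{align}
I_\lambda(\Omega)&:=\sum_S\lambda_Sf_S(\Omega),\qquad \sR(\lambda):=\min_A I_\lambda(A),\nonumber\\
\sC'&:=\max_\lambda\sR(\lambda),\nonumber\\
\sD&:=\max_\lambda\min_A\sum_S\lambda_Sr_S(A).\label{eq:D}
\end{align}
No cut value decreases if the source always transmits and the destination always listens, so we need not impose this.

The quantity $\sC'$ is the approximate capacity. The schedule $\lambda$ achieves the rate $\sR(\lambda)-M$, and
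\begin{align}
\sC'-M\le\sC\le\sC'+3M.\label{eq:gap}
\end{align}
We recall the argument from~\cite{gap}, without optimizing the constants. NNC with Gaussian inputs and quantization at the noise level loses at most one bit per antenna. In the cut-set bound, revealing the state adds at most $M$ bits. An input covariance $\mathbf{K}$ adds at most $\operatorname{tr}(\mathbf{K})\log e$ bits, because
$\det(\bI+\bG\mathbf{K}\bG^\dagger)\le\det(\bI+\bG\bG^\dagger)\det(\bI+\mathbf{K})$,
and the average of $\operatorname{tr}(\mathbf{K})$ over the states is at most $M$.

We shall often use the Cauchy--Binet expansion
\begin{align}
2^{\psi(T,R)}=\sum_{\substack{T'\subseteq T,\ R'\subseteq R\\|T'|=|R'|}}P^{|T'|}\,\big|\det\bH[R',T']\big|^2,\label{eq:cb}
\end{align}
where the empty determinant is $1$. With~\eqref{eq:gap}, it shows that $\sC=\sD\log P+O(1)$ as $P\to\infty$. Thus $\sD$ is the DoF of the network.

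\section{Main Results}
\label{sec:main}

Polynomial time refers to the binary length of the input. A schedule is output as a list of its active states and their probabilities. In our first result the gains are Gaussian integers, which covers rational gains since a common denominator can be absorbed into $P$.

\begin{thm}\label{thm:parity}
There is a deterministic polynomial-time algorithm that, given any $\bH$ with entries in $\mathbb{Z}[\mathrm{i}]$ or in a finite field, computes $\sD$ and a simple schedule $\lambda^\star$ that is optimal in~\eqref{eq:D}. Moreover:

(a) If the entries are in $\mathbb{Z}[\mathrm{i}]$ and have modulus at most $2^B$, $B\ge0$, then for every $P\ge1$
\begin{align*}
\sD\log P\le\sR(\lambda^\star)\le\sC'\le\sD\log P+M(B+\log M+1).
\end{align*}

(b) The network $\mathbf{Y}_{S^c}=\bH[S^c,S]\mathbf{X}_S$ over $\mathbb{F}_q$ has fixed-schedule capacity $\sD\log q$, and $\lambda^\star$ achieves it.
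\end{thm}

The gap in (a) grows with the number of bits in the gains. We next consider networks for which the gains may span any range. Single-antenna nodes are placed at distinct points of an arbitrary metric space, for example the plane, and
\begin{align}
\kappa^{-1}d(i,j)^{-\alpha}\le|h_{ij}|^2\le d(i,j)^{-\alpha},\quad i\ne j.\label{eq:pl}
\end{align}
Here $\alpha>0$ is the path-loss exponent, and $\kappa\ge1$ allows for bounded shadowing and bounded differences in transmit power. The magnitudes are otherwise arbitrary. The phases are drawn once. They are uniform, and independent across unordered pairs of nodes, so $h_{ij}=h_{ji}$ is allowed.

\begin{defin}[Round-robin schedule]\label{def:rr}
Start with one list per node. Scan the pairs of nodes by increasing distance, and concatenate two lists whenever the current pair joins them (Kruskal's algorithm). Let $v_1,\dots,v_M$ be the final list. For duty cycles $\bx\in[0,1]^M$, put $\sigma_k:=x_{v_1}+\dots+x_{v_k}$ and $\sigma_0:=0$. At time $t\in[0,1)$, node $v_k$ transmits if and only if $[\sigma_{k-1},\sigma_k)$ contains a point of $t+\mathbb{Z}$. We denote this schedule by $\lambda^{\bx}$.
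\end{defin}

In words, time is a circle, and each node starts transmitting when its predecessor stops.

\begin{thm}\label{thm:geo}
Assume~\eqref{eq:pl}, let $P>0$ and $\delta\in(0,1)$, and put
\begin{align*}
\sG:=\Big(1+\frac\alpha2\Big)M\log M+\frac M2\log\kappa+9M+4\log\frac1\delta.
\end{align*}
With probability at least $1-\delta$, the following hold.

(a) For every schedule $\lambda$, with duty cycles $x_i=\sum_{S\ni i}\lambda_S$,
\begin{align*}
I_{\lambda^{\bx}}(\Omega)\ge I_\lambda(\Omega)-\sG\quad\text{for all }\Omega\subseteq\cM.
\end{align*}

(b) An LP with $O(N^2)$ variables and constraints, which depends only on $P$, $\alpha$ and the distances, gives duty cycles $\bx$ such that $\lambda^{\bx}$ is simple and $\sR(\lambda^{\bx})\ge\sC'-\sG$.
\end{thm}

Part (a) does not refer to a source or a destination. It therefore also applies to the cut-set bounds with independent inputs for multicast and multi-source traffic.

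Our last result concerns guarantees that are uniform over all rational $\bH$ and $P$.

\begin{thm}\label{thm:approx}
(a) A simple schedule with $\sR(\lambda)\ge\sC'/2-1$ can be found in deterministic polynomial time. This remains true if the antennas of each node must switch together, with $\sC'$ defined over the allowed states.

(b) There is a constant $\epsilon_0>0$ with the following property for every fixed integer $k\ge1$. Unless P${}={}$NP, no polynomial-time algorithm finds, for all single-antenna networks, a schedule with $\sR(\lambda)\ge(1-\epsilon_0)\sC'-N^k$, or a number between $(1-\epsilon_0)\sC-N^k$ and $\sC$.
\end{thm}

Section~\ref{sub:tools} collects the known results that we use. Theorems~\ref{thm:parity}, \ref{thm:geo} and~\ref{thm:approx} are proved in Sections~\ref{sub:p1}, \ref{sub:p2} and~\ref{sub:p3}. Examples follow in Section~\ref{sub:ex}.

\subsection{Submodular Functions, LPs and Matroid Parity}
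\label{sub:tools}

\begin{defin}[Submodular function and Lov\'asz extension]
A function $g$ on the subsets of $[1:N]$ is submodular if $g(A)+g(A')\ge g(A\cup A')+g(A\cap A')$ for all $A,A'$. Its Lov\'asz extension is
\begin{align*}
\widehat g(\bw):=\int_0^1g(\{i:w_i>\theta\})\,d\theta,\quad\bw\in[0,1]^N.
\end{align*}
\end{defin}

\begin{prop}[Convexity~\cite{lovasz}]\label{prop:lov}
If $g$ is submodular, then $\min_{\bw}\widehat g(\bw)=\min_Ag(A)$. Also, $\widehat g(\bw)$ is the maximum over the permutations $\pi$ of the affine functions
\begin{align*}
g(\emptyset)+\sum_kw_{\pi_k}\big(g(\{\pi_1,\dots,\pi_k\})-g(\{\pi_1,\dots,\pi_{k-1}\})\big).
\end{align*}
The maximum is attained by sorting $\bw$ in decreasing order.
\end{prop}

\begin{prop}[Separation and optimization~\cite{gls}]\label{prop:gls}
Let a polyhedron in $\mathbb{R}^n$ be defined by rational inequalities, each of binary length at most $b$, and be given by a separation oracle. In oracle time polynomial in $n$ and $b$, one can find one of its points or conclude that it is empty. One can also find an optimal vertex for a rational linear objective, when such a vertex exists.
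\end{prop}

\begin{prop}[Submodular optimization~\cite{gls,bf}]\label{prop:sub}
A rational submodular function given by a value oracle can be minimized in polynomial time. If it is non-negative, a set with at least half of the maximum value can be found in deterministic polynomial time.
\end{prop}

\begin{prop}[Weighted linear matroid parity~\cite{ik}]\label{prop:ik}
Let the columns of a matrix of full row rank over a finite field be partitioned into pairs, each with a rational weight. A \emph{parity base} is a set of pairs whose columns form a basis. If a parity base exists, one of maximum weight can be found in deterministic polynomial time.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:parity}}
\label{sub:p1}

The proof has four steps.
\begin{enumerate}
\item We reduce scheduling to finding a single state that maximizes a Lov\'asz extension.
\item We write the Lov\'asz extension of $r_S$ as a maximum over nonsingular submatrices of $\bH$.
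\item We maximize jointly over the state and the submatrix by Proposition~\ref{prop:ik}.
\item We pass from ranks to rates.
\end{enumerate}

\paragraph*{STEP 1}
The next lemma combines the min-max formulation of~\cite{ctk} with the standard use of an approximate separation oracle~\cite{gls,cv}. The bound $N+1$ is the theorem of~\cite{ctk}. We rederive it by uncrossing, since we need it for the particular solution that the algorithm returns.

\begin{lem}\label{lem:price}
Let $g_S$ be non-negative submodular functions on the subsets of $[1:N]$, indexed by the states, whose values are rational and computable in polynomial time. Put $V:=\max_\lambda\min_A\sum_S\lambda_Sg_S(A)$. Suppose that, for some $\rho\in(0,1]$ and every rational $\bw\in[0,1]^N$, a state $S(\bw)$ with
\begin{align*}
\widehat g_{S(\bw)}(\bw)\ge\rho\max_S\widehat g_S(\bw)
\end{align*}
can be found in polynomial time. Then a simple schedule of value at least $\rho V-\epsilon$ can be found in time polynomial in the input length and $\log(1/\epsilon)$. If $\rho=1$ and all values are integers in $[0:M]$, a simple schedule of value $V$ can be found in polynomial time.
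\end{lem}

\begin{proof}
For a set $\mathcal{S}$ of states, let $V(\mathcal{S})$ be the best value of a schedule supported on $\mathcal{S}$. By Proposition~\ref{prop:lov} and the minimax theorem,
\begin{align}
V(\mathcal{S})=\min_{\bw\in[0,1]^N}\max_{S\in\mathcal{S}}\widehat g_S(\bw).\label{eq:minmax}
\end{align}

Fix a rational $\tau$, and run the algorithm of Proposition~\ref{prop:gls} on
\begin{align*}
\{\bw\in[0,1]^N:\ \widehat g_S(\bw)\le\tau\text{ for all }S\}.
\end{align*}
A query outside the cube is separated directly. For a query $\bw$ in the cube, compute $S(\bw)$. If $\widehat g_{S(\bw)}(\bw)>\tau$, Proposition~\ref{prop:lov} gives a violated linear inequality, which we return. Otherwise we stop and \emph{accept} $\tau$. We also accept if the algorithm outputs a point. In both cases~\eqref{eq:minmax} gives $\rho V\le\tau$.

If $\tau$ is not accepted, the algorithm reports emptiness after seeing a set $\mathcal{S}$ of polynomially many states. The same run is valid for the polyhedron defined by the states of $\mathcal{S}$ alone. That polyhedron is therefore empty too, and $V(\mathcal{S})>\tau$.

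A negative $\tau$ is never accepted, and an upper bound on the $g_S$ always is. Bisection gives a rejected value and an accepted value within $\epsilon$ of each other. Hence it gives a set $\mathcal{S}$ of polynomial size with $V(\mathcal{S})\ge\rho V-\epsilon$. In the integer case, \eqref{eq:minmax} is an LP in $N+1$ variables with integer coefficients of modulus at most $M$. So $V$ and $V(\mathcal{S})$ have denominators at most $\beta:=(N+1)!\,M^{N+1}$. If $\rho=1$ and $\epsilon<\beta^{-2}$, they are equal.

Now maximize $\tau$ over the schedules $\lambda$ supported on $\mathcal{S}$, subject to $\tau\le\sum_S\lambda_Sg_S(A)$ for all $A$. Separation is a submodular minimization, so we can find an optimal vertex $(\lambda,\tau)$ in polynomial time. It remains to show that $\lambda$ is simple.

Let $\mathbf{v}(A)$ be the vector of the values $g_S(A)$ over the active states. Call $A$ tight if its constraint holds with equality. If $A$ and $A'$ are tight, submodularity forces $A\cup A'$ and $A\cap A'$ to be tight, and
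\begin{align*}
\mathbf{v}(A)+\mathbf{v}(A')=\mathbf{v}(A\cup A')+\mathbf{v}(A\cap A').
\end{align*}
Take a maximal chain $A_0\subset\dots\subset A_n$ of tight sets, so that $n\le N$. Every tight $A$ satisfies $A_0\subseteq A\subseteq A_n$ and
\begin{multline*}
\mathbf{v}(A\cap A_i)-\mathbf{v}(A\cap A_{i-1})\\
=\mathbf{v}\big((A\cap A_i)\cup A_{i-1}\big)-\mathbf{v}(A_{i-1}).
\end{multline*}
By maximality, $(A\cap A_i)\cup A_{i-1}$ is $A_{i-1}$ or $A_i$. Summing over $i$ shows that $\mathbf{v}(A)$ is an affine combination of $\mathbf{v}(A_0),\dots,\mathbf{v}(A_n)$. Thus the equations of the chain imply those of all tight sets. At a vertex, these at most $N+1$ equations and $\sum_S\lambda_S=1$ must determine $\tau$ and the non-zero entries of $\lambda$. There are therefore at most $N+1$ such entries.
\end{proof}

\paragraph*{STEP 2}
Call $(T,R)$ a \emph{pattern} if $T,R\subseteq\cM$ are disjoint, $|T|=|R|$ and $\det\bH[R,T]\ne0$. The pair $(\emptyset,\emptyset)$ is a pattern. Give each antenna $j$ a real weight $w_j$. Write $w(T):=\sum_{j\in T}w_j$ and $\Omega_\theta:=\{j:w_j>\theta\}$. We claim that
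\begin{align}
\int_{-\infty}^{\infty}r_S(\Omega_\theta)\,d\theta
=\max_{\substack{(T,R)\text{ pattern}\\T\subseteq S,\ R\subseteq S^c}}\big(w(T)-w(R)\big).\label{eq:key}
\end{align}

Adding a constant to all the weights changes neither side, so assume that they are non-negative. Consider the matrix $\big[\bH[S^c,S]\ \ \bI\big]$. Index its first columns by $S$ and its identity columns by $S^c$. The columns indexed by $\Omega$ have rank
\begin{align}
|\Omega\cap S^c|+r_S(\Omega).\label{eq:rank}
\end{align}
In particular, $r_S$ is submodular. The column bases are the sets $T\cup(S^c\setminus R)$, where $(T,R)$ is a pattern with $T\subseteq S$ and $R\subseteq S^c$. Such a basis has weight $w(S^c)+w(T)-w(R)$.

The greedy algorithm produces a basis that meets every $\Omega_\theta$ in a maximal independent subset. So the maximum weight of a basis is the integral over $\theta>0$ of the rank of $\Omega_\theta$. By~\eqref{eq:rank} this is $w(S^c)+\int_0^\infty r_S(\Omega_\theta)\,d\theta$. Since $r_S(\cM)=0$, we obtain~\eqref{eq:key}.

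Given $\bw\in[0,1]^N$, give each relay antenna the weight of its relay. Give the source antennas weight $1$ and the destination antennas weight $0$. The left side of~\eqref{eq:key} is then $\widehat r_S(\bw)$, and so
\begin{align}
\max_S\widehat r_S(\bw)=\max_{(T,R)\text{ pattern}}\big(w(T)-w(R)\big).\label{eq:price}
\end{align}
If $(T,R)$ is optimal on the right, then $S=T$ is optimal on the left.

\paragraph*{STEP 3}
We now solve~\eqref{eq:price}. Let $\mathbb{F}$ be the underlying field, $\mathbf{h}_j$ the $j$-th column of $\bH$, and $\be_j$ the $j$-th unit vector. Form the following pairs of vectors in $\mathbb{F}^M\oplus\mathbb{F}^M$:
\begin{align*}
\begin{array}{lll}
\text{transmit, }j\in\cM: & (\be_j,0),\ (\mathbf{h}_j,0), & \text{weight }2w_j;\\
\text{idle, }j\in\cM: & (\be_j,0),\ (0,\be_j), & \text{weight }w_j;\\
\text{filler, }j\ne j': & (0,\be_j),\ (0,\be_{j'}), & \text{weight }0.
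\end{array}
\end{align*}

Consider a parity base. Let $T$ index its transmit pairs and $U$ its idle pairs. The vector $(\be_j,0)$ cannot occur twice in a basis, so $T\cap U=\emptyset$. Put $R:=\cM\setminus(T\cup U)$. Each vector lies in one of the two summands, and those in the first summand are
\begin{align}
\mathbf{h}_j\ (j\in T)\quad\text{and}\quad\be_j\ (j\notin R).\label{eq:basis}
\end{align}
They form a basis of $\mathbb{F}^M$ if and only if $|T|=|R|$ and $\det\bH[R,T]\ne0$. Hence $(T,R)$ is a pattern.

Conversely, given a pattern, take the transmit pairs of $T$ and the idle pairs of $U:=\cM\setminus(T\cup R)$. By~\eqref{eq:basis} they give a basis of the first summand. The unit vectors missing from the second summand are indexed by $T\cup R$. Their number is even, so filler pairs complete a parity base. In both directions the weight of the base is
\begin{align*}
2w(T)+w(U)=w(\cM)+w(T)-w(R).
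\end{align*}
The empty pattern shows that a parity base exists. Over a finite field, Proposition~\ref{prop:ik} therefore solves~\eqref{eq:price} in polynomial time.

For entries in $\mathbb{Z}[\mathrm{i}]$ we reduce modulo primes, as is done in~\cite{ik} for rational matrices. For each of the first $\lceil M(2B+\log M)\rceil+1$ primes $p$, map $\mathbb{Z}[\mathrm{i}]$ into $\mathbb{F}_{p^2}$ by sending $\mathrm{i}$ to a square root of $-1$. Solve~\eqref{eq:price} in each of these fields, and keep the best pattern found. A pattern of a reduced matrix is a pattern of $\bH$. An optimal pattern of $\bH$ is lost only if $p$ divides the positive integer $|\det\bH[R,T]|^2$. By Hadamard's inequality this integer is at most $(M4^B)^M$, so one of our primes does not divide it. The pattern we keep is thus optimal.

Lemma~\ref{lem:price}, with $g_S=r_S$ and $\rho=1$, now gives $\sD$ and $\lambda^\star$.

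\paragraph*{STEP 4}
Let $r=r_S(\Omega)$. The matrix in~\eqref{eq:f} has a non-zero $r\times r$ minor, whose modulus is at least $1$. By~\eqref{eq:cb}, $f_S(\Omega)\ge r\log P$. Its $r$ non-zero singular values are at most $M2^B$, and $r\le M/2$ because its rows and columns are disjoint sets of antennas. So, for $P\ge1$,
\begin{align*}
f_S(\Omega)&\le r\log(1+PM^24^B)\\
&\le r\log P+M(B+\log M+1).
\end{align*}
Averaging over the states and minimizing over the cuts proves~(a).

Over $\mathbb{F}_q$, the cut-set bound for a fixed schedule $\lambda$ equals $\min_A\sum_S\lambda_Sr_S(A)\log q$. It is achieved with independent uniform inputs~\cite{adt,nnc}. This proves (b) and completes the proof of Theorem~\ref{thm:parity}.

\subsection{Proof of Theorem~\ref{thm:geo}}
\label{sub:p2}

The proof has three steps.
\begin{enumerate}
\item We approximate $\psi$ by a sum over a hierarchy of clusters.
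\item We show that the round-robin schedule maximizes every term of this sum, for every cut.
\item We optimize the duty cycles by a flow LP.
\end{enumerate}

\paragraph*{STEP 1}
Let $u(i,j)$ be the minimum, over the paths from $i$ to $j$ through the nodes, of the longest step. By the triangle inequality, $u(i,j)\le d(i,j)\le Mu(i,j)$. For $i\ne j$ put
\begin{align*}
\ell(i,j):=\max\{0,\log(Pu(i,j)^{-\alpha})\}.
\end{align*}
By~\eqref{eq:pl},
\begin{align}
P|h_{ij}|^2&\le2^{\ell(i,j)},\label{eq:up}\\
P|h_{ij}|^2&\ge2^{\ell(i,j)}/(\kappa M^\alpha)\quad\text{if }\ell(i,j)>0.\label{eq:low}
\end{align}

For each $\theta>0$, the relation ``$i=j$ or $\ell(i,j)\ge\theta$'' is an equivalence. Call its classes with at least two nodes \emph{clusters}. Any two clusters are nested or disjoint, so there are fewer than $M$ of them. Each is one of the lists built in Definition~\ref{def:rr}, and is therefore an interval of $v_1,\dots,v_M$. Let $\Delta_C$ be the length of the set of $\theta$ for which $C$ is a class. Then $\ell(i,j)=\sum_{C\ni i,j}\Delta_C$. For disjoint $T,R$ define
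\begin{align*}
\phi(T,R):=\sum_C\Delta_C\min\{|T\cap C|,|R\cap C|\}.
\end{align*}

This is the maximum $\ell$-weight of a matching between $T$ and $R$. Indeed, a matching has at most $\min\{|T\cap C|,|R\cap C|\}$ edges inside $C$. All these bounds are met by visiting the clusters from smaller to larger, and matching as many free nodes as possible inside each.

We claim that, with probability at least $1-\delta$, all disjoint $T,R$ satisfy
\begin{align}
-\sG\le\psi(T,R)-\phi(T,R)-M\log M\le0.\label{eq:sandwich}
\end{align}
For the upper bound, expand each determinant in~\eqref{eq:cb} over permutations. By~\eqref{eq:up}, a term of order $k$ is at most $(k!)^22^{\phi(T,R)}$. Hence
\begin{align*}
2^{\psi(T,R)-\phi(T,R)}\le\sum_{k\le M/2}(|T||R|)^k\le M^M.
\end{align*}

For the lower bound, fix a maximum-weight matching and discard its edges of weight zero, leaving $k\le M/2$ edges. Let $\bG$ be the $k\times k$ submatrix of $\sqrt P\bH$ with these edges on its diagonal. By~\eqref{eq:low},
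\begin{align}
\prod_{i=1}^k|g_{ii}|^2\ge2^{\phi(T,R)}(\kappa M^\alpha)^{-M/2}.\label{eq:diag}
\end{align}
The phases in $\bG$ are independent, because $T\cap R=\emptyset$. For a uniform angle $\vartheta$ and any $z\in\mathbb{C}$, a rotation that makes $z$ real gives
\begin{align*}
\E|e^{\mathrm{i}\vartheta}+z|^{-1/2}\le\E|\sin\vartheta|^{-1/2}\le\int_0^1t^{-1/2}dt=2.
\end{align*}
Write $\det\bG=g_{kk}\det\bG'+z$, where $\bG'$ omits the last row and column. Neither $\bG'$ nor $z$ involves $g_{kk}$. By induction on $k$, the ratio $\xi:=|\det\bG|/\prod_i|g_{ii}|$ satisfies $\E\,\xi^{-1/2}\le2^k$.

There are $3^M$ pairs $(T,R)$. By Markov's inequality and a union bound, with probability at least $1-\delta$ all of them have $\xi^{-1/2}\le2^{M/2}3^M/\delta$, and hence $\log\xi^2\ge-9M-4\log(1/\delta)$. Finally, $\psi(T,R)\ge\log|\det\bG|^2$ by~\eqref{eq:cb}. Together with~\eqref{eq:diag}, this proves~\eqref{eq:sandwich}.

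\paragraph*{STEP 2}
Fix $\Omega$ and a cluster $C$. For a random state $S$ put
\begin{align*}
a:=|C\cap\Omega\cap S|,\qquad b:=|C\cap\Omega^c\cap S^c|.
\end{align*}
The means of $a$ and $b$ depend only on the duty cycles, and $\E\min\{a,b\}\le\min\{\E a,\E b\}$. Thus every schedule with duty cycles $\bx$ satisfies
\begin{align}
\E\,\phi(S\cap\Omega,S^c\cap\Omega^c)\le F(\bx,\Omega),\label{eq:jensen}
\end{align}
where
\begin{align*}
F(\bx,\Omega):=\sum_C\Delta_C\min\Big\{\sum_{i\in C\cap\Omega}x_i,\sum_{i\in C\setminus\Omega}(1-x_i)\Big\}.
\end{align*}

We show that $\lambda^{\bx}$ attains equality. Each node either transmits or listens, so
\begin{align*}
a-b=|C\cap S|-|C\setminus\Omega|.
\end{align*}
Under $\lambda^{\bx}$ node $i$ has duty cycle $x_i$. Since $C$ is an interval of the order, $|C\cap S|$ counts the points of $t+\mathbb{Z}$ in a half-open interval of length $\sum_{i\in C}x_i$. It is therefore the floor or the ceiling of this length. So $a-b$ takes at most two values, and they are consecutive integers. Either $a\le b$ at all times, or $a\ge b$ at all times. In both cases $\E\min\{a,b\}=\min\{\E a,\E b\}$.

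Equality thus holds in~\eqref{eq:jensen} for all $\Omega$. With~\eqref{eq:sandwich} we obtain
\begin{align}
I_\lambda(\Omega)\le F(\bx,\Omega)+M\log M\le I_{\lambda^{\bx}}(\Omega)+\sG,\label{eq:dom}
\end{align}
which proves (a).

\paragraph*{STEP 3}
Form a directed graph whose vertices are the nodes and the clusters. For each $i\in C$, include an arc $i\to C$ of capacity $\Delta_Cx_i$ and an arc $C\to i$ of capacity $\Delta_C(1-x_i)$. Once the nodes have been split by a cut $A$, placing each cluster on its cheaper side gives a cut of capacity $F(\bx,A)$. The maximum flow from node $0$ to node $N+1$ is therefore $\min_AF(\bx,A)$.

The capacities are affine in $\bx$. Maximizing jointly over $\bx$ and the flow is thus an LP with $O(N^2)$ variables and constraints. By~\eqref{eq:dom}, an optimal $\bx$ satisfies $\sR(\lambda^{\bx})\ge\sC'-\sG$. We may take $x_0=1$ and $x_{N+1}=0$, since this decreases no $F(\bx,A)$. The state of $\lambda^{\bx}$ changes only at the points $\sigma_k\bmod1$, and at most $N+1$ of these are then distinct. So $\lambda^{\bx}$ is simple, which proves (b) and completes the proof of Theorem~\ref{thm:geo}.

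For computation, it suffices to know each $\Delta_C$ to within $M^{-2}$. This costs at most one more bit.

\subsection{On the complexity for unrestricted channel gains}
\label{sub:p3}

\paragraph*{Proof of Theorem~\ref{thm:approx}(a)}
For fixed $S$, the function $f_S(\Omega)$ is the cut function of an FD Gaussian network with independent inputs. It is submodular in $\Omega$ by~\cite[Theorem 1]{pe}. But~\eqref{eq:f} is symmetric in $S$ and $\Omega$. Hence \emph{$f_S(\Omega)$ is also submodular in the state $S$}.

To work with rational numbers, let $\eta:=1/(4M^2)$. Let $g_S(A)$ be a non-negative rational approximation of $f_S(A)$ within $\eta$, plus
\begin{align*}
2\eta|S|(M-|S|)+2\eta|A|(N-|A|).
\end{align*}
Rounding changes a second difference, in $S$ or in $A$, by at most $4\eta$. The added terms decrease it by $4\eta$. So $g$ is submodular in each argument, and $-\eta\le g-f\le1/4+\eta$.

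For fixed $\bw$, the function $S\mapsto\widehat g_S(\bw)$ is a non-negative combination of at most $N+1$ functions $S\mapsto g_S(A)$. It is therefore non-negative and submodular. It remains so if $S$ is restricted to unions of whole nodes. By Proposition~\ref{prop:sub}, Lemma~\ref{lem:price} applies with $\rho=1/2$. With $\epsilon=1/4$ it gives a simple schedule with
\begin{align*}
\sR(\lambda)\ge\frac{\sC'-\eta}{2}-\frac14-\Big(\frac14+\eta\Big)\ge\frac{\sC'}2-1.
\end{align*}

\paragraph*{Proof of Theorem~\ref{thm:approx}(b)}
For some absolute constant, it is NP-hard to approximate the size $\mathrm{mc}(\Gamma)$ of a maximum cut of a cubic graph $\Gamma$ within that relative error~\cite{bk}. Let $\Gamma$ have $m$ edges, and let $K\ge12$ be a large integer constant.

\emph{A weighted digraph.}
Color the edges of $\Gamma$ greedily with $1,\dots,5$, so that adjacent edges have different colors. Place the vertices of $\Gamma$ at position $0$. Replace each edge $\{u,v\}$ of color $c$ by new vertices $a$ and $b$, at positions $K^{c+1}$ and $K^{c+1}+1$, and by arcs $u\to a$, $a\to b$ and $v\to b$ of weight $2$. Add an arc of weight $2$ from $b$ to a new leaf $K$ positions to its right. Add an arc of weight $3$ into each vertex of $\Gamma$, from a new leaf at position $-K$. All positions lie in $[-L,L]$, where $L:=2K^6$.

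For a vertex set with indicator $s$, call an arc \emph{active} if it leaves the set. Let $\mathrm{OPT}$ be the maximum total weight of the active arcs. We have
\begin{align*}
2s_u(1-s_v)=\mathbf{1}\{s_u\ne s_v\}+s_u-s_v.
\end{align*}
Summed over the arcs that do not meet a leaf, the linear terms give $3s_u$ for each vertex $u$ of $\Gamma$ and $-2s_b$ for each $b$. With the leaves chosen optimally, their arcs add $3(1-s_u)$ and $2s_b$. The total is $2m$ plus the size of a cut in the graph obtained by subdividing each edge of $\Gamma$ twice. Hence
\begin{align*}
\mathrm{OPT}=\mathrm{mc}(\Gamma)+4m\le9\,\mathrm{mc}(\Gamma).
\end{align*}
It is therefore NP-hard to approximate $\mathrm{OPT}$ within some absolute relative error, whatever the value of $K$.

\emph{The network.}
Take $W:=2LK$ copies of the digraph, with positions shifted by $1,\dots,W$. Their vertices are the relays, and $P=1$. A link of \emph{strength} $n$ has gain $2^{n/2}$.

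Let an arc $e$ have weight $\omega_e$ and length $l_e$, the difference between the positions of its ends. Let $Q$ be $2M^{k+2}$ times the product of the at most twelve distinct lengths. Each copy of $e$ is a link of strength $n_e:=Q\omega_e/l_e$. The strengths of two arcs that share a vertex differ by a factor of at least $K/3$.

Add \emph{strong} links, of strength $10mKMQ$, in three places: in both directions between any two relays at the same position, from the source to each relay at a position $\le L$, and from each relay at a position $>W-L$ to the destination. All other gains are zero. The gains are integers of polynomial length.

\emph{Upper bound on $\sC'$.}
For $p\in[L:W-L]$, let $A_p$ consist of the relays at positions $\le p$. No strong link leaves this cut. By Hadamard's inequality, $f_S(A_p)$ is at most the sum of $n_e+1$ over the active arcs that leave it. A copy of $e$ leaves at most $l_e$ of these cuts, and $n_e\ge K$. So every state satisfies
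\begin{align*}
\sum_pf_S(A_p)\le(1+1/K)\,WQ\,\mathrm{OPT}.
\end{align*}
Dividing by the number $W-2L+1$ of cuts gives $\sC'\le(1+O(1/K))Q\,\mathrm{OPT}$.

\emph{Lower bound on $\sC'$.}
Let $S^\star$ repeat one optimal vertex set in every copy. Use $S^\star$ with probability $1-1/K$, and each state with a single transmitter with probability $1/(KM)$. If a strong link leaves a cut, the value of that cut is at least $10mQ\ge Q\,\mathrm{OPT}$.

Any other cut $A$ is a union of positions. It contains all positions $\le L$ and none $>W-L$. Send a flow $n_e$ along each arc that is active in $S^\star$. This flow is conserved at each position in $[L+1:W-L]$, because exactly one copy of each active arc enters that position and exactly one leaves it. The net flow out of $A$ thus equals that out of $A_L$. The latter is the sum of $l_en_e$ over the active arcs of one copy, namely $Q\,\mathrm{OPT}$. So the active arcs that leave $A$ have total strength at least $Q\,\mathrm{OPT}$.

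Choose a matching among these arcs greedily, by decreasing strength, and let $\mu$ be its total strength. Each unmatched arc meets a matched arc that is at least $K/3$ times stronger, and each arc meets at most six others. Hence $(1+18/K)\mu\ge Q\,\mathrm{OPT}$.

Consider the minor of $\bH$ on the ends of this matching. Any other non-zero term of the determinant replaces a set $J$ of at least two matched arcs by unmatched arcs. Charge each new arc to a stronger arc of $J$ that it meets. Each arc of $J$ is charged at most twice, so the new arcs have at most a fraction $6/K\le1/2$ of the strength of $J$. The term thus has modulus at most $2^{(\mu-\min_en_e)/2}$. There are at most $M!$ terms, and $\min_en_e\ge4M^2$. So the minor has modulus at least $2^{\mu/2}/2$, and $f_{S^\star}(A)\ge\mu-2$ by~\eqref{eq:cb}.

\emph{Conclusion.}
We have shown that $\sC'=(1\pm O(1/K))Q\,\mathrm{OPT}$, with absolute implied constants. By~\eqref{eq:gap} the same holds for $\sC$, and $N^k\le Q/K$. For a listed schedule, $\sR(\lambda)$ can be evaluated to within one bit by minimizing $\sum_S\lambda_Sg_S$, with $g$ as in part (a). Either algorithm in (b) would therefore approximate $\mathrm{OPT}$ within relative error $\epsilon_0+O(1/K)$. This is NP-hard for small $\epsilon_0$ and large $K$, which completes the proof of Theorem~\ref{thm:approx}.

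\subsection{Examples}
\label{sub:ex}

The proof of Theorem~\ref{thm:parity} also yields a max-flow min-cut theorem. By~\eqref{eq:minmax}, $\sD$ is the minimum of~\eqref{eq:price} over $\bw\in[0,1]^N$. By~\eqref{eq:key}, clipping real weights to $[0,1]$ cannot increase the right side of~\eqref{eq:price}. The minimum may therefore be taken over $\mathbb{R}^N$. LP duality then says that $\sD$ is the largest net outflow of the source, in streams per channel use, over the distributions on patterns in which each relay sends on average as many streams as it receives.

Consider a single-antenna network made of two relay-disjoint paths from the source to the destination, with $p$ and $q$ hops, $2\le p\le q$. The patterns are the matchings of a cycle of length $p+q$. The flows on the two paths satisfy $y_1,y_2\le1/2$. If $p+q$ is odd, the matching polytope adds the constraint $py_1+qy_2\le(p+q-1)/2$. Hence
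\begin{align*}
\sD=\begin{cases}1&\text{if }p+q\text{ is even},\\1-\frac1{2q}&\text{if }p+q\text{ is odd}.\end{cases}
\end{align*}
Parity thus affects the DoF even in this small family. For a general $\bH$, a matching may give a singular submatrix. Matroid parity accounts for these cancellations.

To illustrate Theorem~\ref{thm:geo}, take $N=2$, with relay $1$ near the source and relay $2$ near the destination. Let the clusters $\{0,1\}$, $\{2,3\}$ and $\{0,1,2,3\}$ have $\Delta_C$ equal to $a$, $b$ and $c$. The cuts $\emptyset$, $\{1\}$ and $\{1,2\}$ give
\begin{align*}
c+a(1-x_1),\quad c+c\min\{x_1,1-x_2\},\quad c+bx_2,
\end{align*}
and the cut $\{2\}$ is redundant. With $\gamma:=\min\{a,b\}$, the optimum is $c+c\gamma/(c+\gamma)$. It is attained at $x_1=1-x_2=\gamma/(c+\gamma)$. The round-robin schedule has two states. In one, the two pairs of nodes form a $2\times2$ link. In the other, the source feeds relay $1$ while relay $2$ reports to the destination.

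Finally, in any network covered by Theorem~\ref{thm:geo}, give every relay duty cycle $1/2$. The round-robin schedule then has two states, and $F(\bx,\Omega)\ge\phi(\Omega,\Omega^c)/2$ for every cut. By~\eqref{eq:sandwich} and~\eqref{eq:dom}, two states attain half of the FD approximate capacity, to within $\sG$.

\section{Conclusions}
\label{sec:concl}

We constructed simple schedules in polynomial time for HD networks of arbitrary topology. Matroid parity gives the exact DoF of Gaussian networks and the exact fixed-schedule capacity of scalar finite-field networks. Under path loss with random phases, an explicit round-robin rule is optimal to within a gap that is independent of the node placement and of the power. For unrestricted gains, the best fraction of the approximate capacity attainable in polynomial time is at least $1/2$ and, unless P${}={}$NP, bounded away from one. We have not determined this fraction, nor whether the $O(N\log N)$ gap of Theorem~\ref{thm:geo} can be made linear.

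\begin{thebibliography}{99}
\bibitem{nnc} S.~H. Lim, Y.-H. Kim, A.~El~Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, 2011.
\bibitem{gap} M.~Cardone, D.~Tuninetti, R.~Knopp, and U.~Salim, ``Gaussian half-duplex relay networks: Improved constant gap and connections with the assignment problem,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{brahma} S.~Brahma, A.~\"{O}zg\"{u}r, and C.~Fragouli, ``Simple schedules for half-duplex networks,'' in \emph{Proc. IEEE ISIT}, 2012.
\bibitem{ctk} M.~Cardone, D.~Tuninetti, and R.~Knopp, ``The approximate optimality of simple schedules for half-duplex multi-relay networks,'' arXiv:1410.7174.
\bibitem{ctkj} M.~Cardone, D.~Tuninetti, and R.~Knopp, ``On the optimality of simple schedules for networks with multiple half-duplex relays,'' arXiv:1412.1993.
\bibitem{etkin} R.~Etkin, F.~Parvaresh, I.~Shomorony, and A.~S. Avestimehr, ``On min-cut algorithms for half-duplex relay networks,'' arXiv:1305.2548.
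\bibitem{line} Y.~H. Ezzeldin, M.~Cardone, C.~Fragouli, and D.~Tuninetti, ``Efficiently finding simple schedules in Gaussian half-duplex relay line networks,'' arXiv:1701.04426.
\bibitem{jain} S.~Jain, M.~Elyasi, M.~Cardone, and S.~Mohajer, ``On simple scheduling in half-duplex relay diamond networks,'' in \emph{Proc. IEEE ISIT}, 2019.
\bibitem{hajek} B.~Hajek and G.~Sasaki, ``Link scheduling in polynomial time,'' \emph{IEEE Trans. Inf. Theory}, 1988.
\bibitem{121} Y.~H. Ezzeldin, M.~Cardone, C.~Fragouli, and G.~Caire, ``Polynomial-time capacity calculation and scheduling for half-duplex 1-2-1 networks,'' arXiv:1901.02933.
\bibitem{routing} Y.~H. Ezzeldin, M.~Cardone, C.~Fragouli, and D.~Tuninetti, ``Half-duplex routing is NP-hard,'' arXiv:1708.03347.
\bibitem{adt} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, 2011.
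\bibitem{amaudruz} A.~Amaudruz and C.~Fragouli, ``Combinatorial algorithms for wireless information flow,'' in \emph{Proc. ACM-SIAM SODA}, 2009.
\bibitem{giz} M.~X. Goemans, S.~Iwata, and R.~Zenklusen, ``A flow model based on polylinking system,'' \emph{Math. Program.}, 2012.
\bibitem{ngs} U.~Niesen, P.~Gupta, and D.~Shah, ``The balanced unicast and multicast capacity regions of large wireless networks,'' arXiv:0809.1344.
\bibitem{ik} S.~Iwata and Y.~Kobayashi, ``A weighted linear matroid parity algorithm,'' in \emph{Proc. ACM STOC}, 2017; \emph{SIAM J. Comput.}, 2022.
\bibitem{mcn} R.~McNaughton, ``Scheduling with deadlines and loss functions,'' \emph{Management Science}, 1959.
\bibitem{lovasz} L.~Lov\'asz, ``Submodular functions and convexity,'' in \emph{Mathematical Programming: The State of the Art}. Springer, 1983.
\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
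\bibitem{bf} N.~Buchbinder and M.~Feldman, ``Deterministic algorithms for submodular maximization problems,'' \emph{ACM Trans. Algorithms}, 2018.
\bibitem{cv} R.~Carr and S.~Vempala, ``Randomized metarounding,'' \emph{Random Structures \& Algorithms}, 2002.
\bibitem{pe} F.~Parvaresh and R.~Etkin, ``Efficient capacity computation and power optimization for relay networks,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{bk} P.~Berman and M.~Karpinski, ``On some tighter inapproximability results,'' in \emph{Proc. ICALP}, 1999.
\end{thebibliography}

\end{document}
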